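# Scheduling Concurrent Open Shops with Random Processing Times: LP-based Approximation Algorithms and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

A distributed job finishes when its slowest task does, and task durations are rarely known in advance. We study concurrent open shop scheduling with independent, arbitrarily distributed processing times. The objective is expected total weighted completion time, and the benchmark is the best adaptive policy.

With deterministic processing times the approximation threshold is 2. We show that with random ones, no constant ratio is possible unless P = NP. If each job uses at most $\mu$ machines, the problem is NP-hard to approximate within $(\log\mu)^c$ for an absolute constant $c>0$. We also give an LP-based $O(\log\mu)$-approximation, so the threshold is $(\log\mu)^{\Theta(1)}$. The algorithm fixes one list per machine in advance, and no such lists can improve its ratio by more than a factor $O(\log\log\mu)$.

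Finally, we consider the stochastic coflow problem of Mao, Aggarwal, and Chiang, where the expectation is taken before the maximum over tasks. The known ratio grows polynomially with the number of servers and with the variability of the distributions. We obtain ratio 16.

## 1 Introduction

Large computations are split into tasks that run where their data is stored. A task that is rarely slow matters little by itself, but a job that waits on thousands of tasks will probably meet a slow one [2]. A scheduler must therefore consider both the expected work it places ahead of a job and the risk attached to that work. This leads to the following question.

*If only the distributions of the tasks are known, how well can machines order their queues so that entire jobs finish early?*

Mao, Aggarwal, and Chiang [14] studied this question for coflows, whose tasks are data transfers among $m$ servers. They measure a job by the largest *expected* completion time of its tasks. Their approximation ratio is $(2\log m+1)(1+\sqrt m\Delta)(1+m\Delta)(2+\Delta)$, where $\Delta$ bounds the squared coefficients of variation.

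The time that a user waits is instead the expectation of the *largest* completion time. For that objective, even in the basic case of the concurrent open shop, we know of no earlier guarantee beyond the linear one obtained by bounding a maximum by a sum.

We decide, for each of the two objectives, whether a constant ratio is possible. For the objective of Mao et al. it is. For expected job completion time it is not, and in the concurrent open shop we determine the best ratio up to the exponent of a logarithm.

### 1.1 Formal Problem Statement

**Definition 1 (Stochastic Concurrent Open Shop).**

- We are given $m$ machines and a set $N$ of jobs. Job $j$ has a weight $w_j\ge0$, a release date $r_j\ge 0$, and a nonempty set $M_j$ of machines. Let $N_i$ be the set of jobs that use machine $i$, and let $\mu=\max_j|M_j|\le m$.
- Job $j$ has one operation $(i,j)$ for each $i\in M_j$, with processing time $X_{ij}>0$. These times are independent. Each has a finite support, listed explicitly with rational values and probabilities.
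- A machine runs one operation at a time, without preemption. Operations of the same job may overlap, but none may start before $r_j$.
- The completion time $\hat C_j$ is the time at which the last operation of $j$ ends. We minimize $\mathbb E\sum_j w_j\hat C_j$.

A *policy* decides which operations to start using the distributions, its own random bits, and the completions observed so far on all machines. It may leave machines idle. We write $OPT$ for the infimum of the objective over all policies. Our lower bounds use one standard property of policies.

**Non-anticipativity.** Fix the random bits and all processing times except that of an operation $a$. Then the start time of $a$, and all starts at or before that time, do not depend on the processing time of $a$.

A *list policy* fixes a permutation of $N_i$ for each machine $i$. It starts each operation as soon as that operation is released and its predecessor in the list has ended.

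We write $k\preceq_i j$ for the event that $k=j$ or $(i,k)$ starts before $(i,j)$. We also write $z^+=\max\{z,0\}$.

#### 1.1.1 An Example Problem Instance

Take an integer $K\ge2$, one *wide* job of weight $1/K$, and $K^2$ *narrow* jobs of weight $1/K^2$. Each narrow job has two machines of its own, and the wide job uses all $m=2K^2$ machines. All release dates are zero.

| | first machine of a pair | second machine of a pair |
|---|---|---|
| wide job | $1$ | $K$ |
| narrow job | $1+K^2$ with probability $1/K^2$, otherwise $1$ | $1$ |

Put the wide job first on the first machine of each pair and last on the second. The cost is $(K+1)/K+3\le5$.

Now suppose that all machines follow one permutation. If at least half of the narrow jobs follow the wide job, the cost is at least $K/2$. Otherwise, with probability at least $1-e^{-1/2}>1/3$, some long operation precedes the wide job, and the cost is at least $K/3$.

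A common permutation therefore loses a factor $\Omega(\sqrt m)$. The example also shows that a job with many operations must avoid rare delays that a job with few operations can ignore.

### 1.2 Related Work

In the deterministic concurrent open shop without release dates, a common permutation is optimal [23]. Several 2-approximations [1, 6, 11, 15] build on Queyranne's inequalities [20]. Sachdeva and Saket [22] proved that ratio $2-\epsilon$ is NP-hard. Murray, Khuller, and Chao [18] replaced the machines by clusters, where a common permutation can be suboptimal by a constant factor. Their algorithm solves one LP for the whole system and derives a separate permutation for each cluster. We use this two-step scheme, with a different LP and a different rule for the permutations.

Möhring, Schulz, and Uetz [16] introduced LP lower bounds that hold for all non-anticipative policies. Applied to our problem, such bounds on the means give ratio $O(\mu)$. For single-task jobs on identical machines, Im, Moseley, and Pruhs [8] gave a guarantee independent of $\Delta$. Moseley, Pruhs, Uetz, and Zhou [17] recently proved #P-hardness results in that setting.

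Splitting a random size into a truncated part and an exceptional part goes back to Kleinberg, Rabani, and Tardos [9]. For the makespan objective, Gupta et al. [7] and Eberle et al. [3] showed that the adaptivity gap is $\Theta(\log m/\log\log m)$. Eberle et al. analyze an adaptive policy by stopping it at its first exceptional request, and our Lemma 2 uses the same idea. Makespan involves a single truncation threshold. Here every job has its own thresholds, and they must be reconciled on the machines that jobs share.

For deterministic non-preemptive coflows, Lindermayr, Liu, and Megow [12] obtain ratio $10.874$. The idea of making a task wait before it competes for resources, which we use in Section 5, appears in work of Gandhi et al. [5].

### 1.3 Paper Outline & Algorithmic Results

Section 2 presents a linear program whose last family of constraints accounts for rare delays. Section 3 gives conditions under which a list policy is within $O(\log\mu)$ of that program. Section 4 proves that lists meeting these conditions always exist and can be found greedily. Section 5 treats the coflow problem, and Section 6 proves hardness. Section 7 bounds what fixed lists can achieve.

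| | previously | this paper |
|---|---|---|
| Definition 1, approximation | $O(\mu)$ | $O(\log\mu)$ (Theorem 8) |
| Definition 1, hardness | $2-\epsilon$ | $(\log\mu)^c$ (Theorem 11) |
| Limit of list policies | – | $\Omega(\log\mu/\log\log\mu)$ (Theorem 12) |
| Coflows, objective of [14] | polynomial in $m$ and $\Delta$ | $16$ (Theorem 9) |

Both algorithms allow release dates. The lower bounds hold without them.

## 2 The Core Linear Program

Potts [19] described a sequence on one machine by variables that record which job of each pair goes first. In a stochastic problem these variables become probabilities, and the expected work ahead of a job is a lower bound on its expected completion time.

Such bounds do not see the risk to the wide job in our example. It is tempting to also bound the total expected size of the rare delays ahead of a job, over all of its machines. That bound is invalid, because once a job is known to be late, a policy may put it last on many machines at little further cost. Our constraint discounts each delay by the probability that this happens.

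### 2.1 Statement of LP1

The variable $C_j$ represents $\mathbb E\hat C_j$, and $x^i_{kj}\in[0,1]$ represents $\Pr[k\preceq_i j]$. To shorten notation, let

$$\beta_{ij}=\sum_{k\in N_i}\mathbb E\big[(x^i_{kj}X_{ik}-2C_j)^+\big].$$

LP1 minimizes $\sum_j w_jC_j$ subject to the following constraints. The first three range over all machines $i$ and all $j,k,l\in N_i$, and the last over all jobs $j$.

$$\begin{aligned}
(1A)\quad& x^i_{jj}=1,\qquad x^i_{jk}+x^i_{kj}=1\ \ (j\ne k),\qquad x^i_{lj}\le x^i_{lk}+x^i_{kj}\\
(1B)\quad& \textstyle\sum_{k\in N_i}\mathbb E[X_{ik}]\,x^i_{kj}\le C_j\\
(1C)\quad& r_k\,x^i_{kj}\le C_j\\
(1D)\quad& \textstyle\sum_{i\in M_j}\beta_{ij}\le 2C_j
\end{aligned}$$

### 2.2 Proof of LP1's Validity

The next lemma is used both here and in the hardness proof.

**Lemma 2.** For every policy, every job $j$, and every $t>0$,

$$\sum_{i\in M_j}\sum_{k\in N_i}\Pr[X_{ik}>t]\cdot\Pr[k\preceq_i j\text{ and }\hat C_j\le t]\ \le\ \Pr[\hat C_j>t].$$

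*Proof.* Call an operation $(i,k)$ *marked* if $i\in M_j$ and $k\preceq_i j$. Whether an operation is marked is decided by the time it starts. Order all operations by start time, with a fixed rule for ties.

For an operation $a$ with processing time $X_a$, let $E_a$ be the event that $a$ is marked and every earlier marked operation has processing time at most $t$. By non-anticipativity, $E_a$ is independent of $X_a$.

The events $E_a\cap\{X_a>t\}$ are pairwise disjoint, and each implies $\hat C_j>t$. Hence $\sum_a\Pr[X_a>t]\Pr[E_a]\le\Pr[\hat C_j>t]$. Finally, if $a$ is marked and $\hat C_j\le t$, then $E_a$ occurs. ∎

**Lemma 3.** For every policy with finite expected completion times, the values $C_j=\mathbb E\hat C_j$ and $x^i_{kj}=\Pr[k\preceq_i j]$ are feasible for LP1.

*Proof.* The indicators of the events $k\preceq_i j$ satisfy (1A) in every realization. We also have $\hat C_j\ge\sum_kX_{ik}\mathbf 1[k\preceq_i j]$, and non-anticipativity makes the two factors in each term independent. This gives (1B). Constraint (1C) holds because $k\preceq_i j$ implies $\hat C_j\ge r_k$.

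For (1D), put $y(t)=\Pr[\hat C_j>t]$. Lemma 2 implies

$$\sum_{i\in M_j}\sum_{k\in N_i}\Pr[X_{ik}>t]\,\big(x^i_{kj}-y(t)\big)^+\le y(t).\tag{1}$$

Consider one term, and abbreviate $X=X_{ik}$ and $x=x^i_{kj}$. We may assume $x>0$. For $t\ge2C_j/x$, Markov's inequality gives $y(t)\le x/2$. Therefore

$$\mathbb E(xX-2C_j)^+=\int_{2C_j/x}^\infty x\Pr[X>t]\,dt\ \le\ 2\int_0^\infty\Pr[X>t]\,(x-y(t))^+dt.$$

Summing over the terms and applying (1) gives $\sum_i\beta_{ij}\le2\int_0^\infty y(t)\,dt=2C_j$. ∎

### 2.3 The Size of LP1

Each $\beta_{ij}$ is a nonnegative combination of positive parts of linear functions. Constraint (1D) thus becomes linear once we add a variable for every triple $(i,j,k)$ and every value in the support of $X_{ik}$. The resulting program has polynomial size. Together with Lemma 3, this proves the following.

**Theorem 4.** LP1 can be solved in polynomial time, and its value is at most $OPT$.

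## 3 List Scheduling from Permutations

Fix a feasible solution of LP1. By (1B), every $C_j$ is positive. Put $\kappa=300$ and $L=\lceil\log_2(2\mu)\rceil$.

The *rank* $\rho_{ij}$ of an operation is the largest $\rho\in\{0,\dots,L\}$ with $\beta_{ij}\le2^{1-\rho}C_j$. It exists by (1D). A high rank means that the operation tolerates little risk. If $\rho_{ij}<L$, then $2^{-\rho_{ij}}<\beta_{ij}/C_j$. Hence

$$\sum_{i\in M_j}2^{-\rho_{ij}}\le2+\mu2^{-L}\le3.\tag{2}$$

We test the tails of the distributions at the following pairs of parameters:

$$\mathcal T=\{(\kappa h,h):h=1,2,4,8,\dots,\ h\le L\}\ \cup\ \{(\kappa L,h):h=0,1,\dots,L\}.$$

The first set controls moderate delays on a coarse scale, and the second controls very long delays on a fine scale. They are chosen so that

$$\sum_{(a,h)\in\mathcal T}\frac1a\le\frac2\kappa+\frac{L+1}{\kappa L}\le\frac4\kappa.\tag{3}$$

For $S\subseteq N_i$, we say that a job $j\in S$ *can close* $S$ if it passes all of these tests:

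- **(T1)** $r_k\le\kappa C_j$ for all $k\in S$.
- **(T2)** $\sum_{k\in S}\mathbb EX_{ik}\le\kappa C_j$.
- **(T3)** $\sum_{k\in S}\mathbb E(X_{ik}-aC_j)^+\le a2^{-h}C_j$ for each $(a,h)\in\mathcal T$ with $h\le\rho_{ij}$.

**Lemma 5.** Suppose that in every list, each job can close the prefix that ends with it. Then the list policy has $\mathbb E\hat C_j\le22\kappa L\,C_j$ for every job $j$.

*Proof.* Fix $j$ and rescale time so that $C_j=1$. For $i\in M_j$, let $S_i$ be the prefix of list $i$ that ends with $j$, and define

$$Y_i=\sum_{k\in S_i}\min\{X_{ik},\kappa L\},\qquad Z_i=\sum_{k\in S_i}(X_{ik}-\kappa L)^+.$$

By (T1), operation $(i,j)$ ends by time $\kappa+Y_i+Z_i$. Write $\rho=\rho_{ij}$. Test (T3) for the pair $(\kappa L,\rho)$ gives $\mathbb EZ_i\le\kappa L2^{-\rho}$. With $u=5\kappa+4\kappa L$, we claim that

$$\mathbb E(Y_i-u)^+\le3\kappa L2^{-\rho}.\tag{4}$$

For $\rho=0$ this follows from (T2). For $\rho\ge1$, set $\theta=\rho\ln2/(4\kappa L)$ and $G(t)=\sum_{k\in S_i}\Pr[X_{ik}>t]$. Independence and the inequality $\ln z\le z-1$ give

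$$\ln\mathbb Ee^{\theta Y_i}\le\sum_{k\in S_i}\mathbb E\big[e^{\theta\min\{X_{ik},\kappa L\}}-1\big]=\theta\int_0^{\kappa L}e^{\theta t}G(t)\,dt.$$

Let $h^*$ be the largest power of two that is at most $\rho$. We split the range of integration into three kinds of intervals.

- On $[0,\kappa]$ we have $e^{\theta t}\le2^{1/4}$. The integral of $G$ is at most $\kappa$, by (T2).
- On $[\kappa h,2\kappa h]$, for a power of two $h<h^*$, we have $e^{\theta t}\le2^{h/2}$ because $\rho\le L$. The integral of $G$ is at most $\kappa h2^{-h}$, by (T3) for $(\kappa h,h)$.
- On $[\kappa h^*,\kappa L]$ we have $e^{\theta t}\le2^{\rho/4}\le2^{h^*/2}$. The integral of $G$ is at most $\kappa h^*2^{-h^*}$, by (T3) for $(\kappa h^*,h^*)$.

Since $2^{1/4}+\sum_{h=1,2,4,\dots}h2^{-h/2}<5$, we obtain $\mathbb Ee^{\theta Y_i}\le e^{5\kappa\theta}$. The inequality $z^+\le e^{\theta z}/(e\theta)$ now yields

$$\mathbb E(Y_i-u)^+\le\frac{e^{-4\kappa L\theta}}{e\theta}=\frac{4\kappa L}{e\rho\ln2}\,2^{-\rho},$$

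which proves (4).

Finally, $\hat C_j\le\kappa+u+\sum_{i\in M_j}\big((Y_i-u)^++Z_i\big)$. By (2) and (4), the expectation of the right side is at most $\kappa+u+12\kappa L\le22\kappa L$. ∎

## 4 An LP-based Algorithm

We build each list from its end, as in Lawler's rule [10].

**Algorithm Tail-LP.** Solve LP1 and compute the ranks. For each machine $i$, start with $S=N_i$. Repeatedly choose a job that can close $S$, give it the last free position in list $i$, and remove it from $S$. Run the resulting list policy.

We must show that the choice is always possible. For test (T2) alone, this follows from the fact underlying Queyranne's inequalities: of two independent samples from one distribution on jobs, each precedes the other half of the time. With several tests, different jobs object to different distributions, and their objections can form cycles. The next lemma shows that a cycle requires a constant amount of total slack.

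### 4.1 Ruling Out Cycles

**Lemma 6.** Let $S$ be a nonempty finite set. Let $d:S\times S\to[0,1]$ satisfy

$$d(j,l)\le d(j,k)+d(k,l)\qquad\text{and}\qquad d(j,k)+d(k,j)\ge1$$

for all $j,k,l\in S$, not necessarily distinct. Suppose that $S$ is partitioned into classes, and that each class $c$ has a probability distribution $\nu_c$ on $S$ and a number $\epsilon_c>0$ such that

$$g_c(j):=\sum_{k\in S}\nu_c(k)\,d(j,k)\le\epsilon_c\qquad\text{for every }j\text{ in class }c.$$

Then $\sum_c\epsilon_c\ge1/16$.

*Proof.* Draw $k$ from $\nu_c$. By symmetry, $\mathbb E\,g_c(k)\ge1/2$. As $g_c\le1$, it follows that $g_c(k)\ge1/4$ with probability at least $1/3$.

For $j$ in class $c$, Markov's inequality shows that $d(j,k)>4\epsilon_c$ with probability at most $1/4$. So $j$ has a *successor* $k$ with

$$d(j,k)\le4\epsilon_c\qquad\text{and}\qquad g_c(k)\ge1/4.$$

Follow successors $j_0,j_1,\dots$ until a class first repeats, and let $c_u$ be the class of $j_u$. Say $c_s=c_t=c$ with $s<t$, so that $c_s,\dots,c_{t-1}$ are distinct. The triangle inequality gives $g_c(j)\le d(j,j')+g_c(j')$ for all $j,j'$. Applying this along the path from $j_{s+1}$ to $j_t$, we find

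$$\frac14\le g_c(j_{s+1})\le\sum_{u=s+1}^{t-1}4\epsilon_{c_u}+g_c(j_t)\le4\sum_{u=s}^{t-1}\epsilon_{c_u}.\qquad∎$$

### 4.2 The Performance Guarantee

**Lemma 7.** Every nonempty $S\subseteq N_i$ contains a job that can close it.

*Proof.* Suppose not. Assign each job of $S$ to one test that it fails, treating each pair in $\mathcal T$ as a separate test. This partitions $S$ into classes. Put $d(j,k)=x^i_{kj}$, which satisfies the hypotheses of Lemma 6 by (1A). We give a distribution for each nonempty class.

*Class (T1).* Let $\nu$ be concentrated on a job $k\in S$ with the largest release date. A job $j$ in this class has $r_k>\kappa C_j$. By (1C), we may take $\epsilon=1/\kappa$.

*Class (T2).* Let $\nu(k)$ be proportional to $\mathbb EX_{ik}$. For $j$ in this class, the normalizing sum exceeds $\kappa C_j$. By (1B), we may take $\epsilon=1/\kappa$.

*Class $(a,h)$.* Let $C^*$ be the largest value of $C_j$ in the class, and put $T=aC^*$. The job attaining $C^*$ fails the test, so

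$$W:=\sum_{k\in S}\mathbb E(X_{ik}-T)^+>a2^{-h}C^*.$$

Let $\nu(k)=\mathbb E(X_{ik}-T)^+/W$. For $j$ in the class and all $x,X\ge0$, we have

$$x(X-T)^+\le(xX-2C_j)^++\frac{2C_j}{T}(X-T)^+.$$

Indeed, the first term on the right suffices when $xT\ge2C_j$, and the second suffices otherwise. Substitute $x=x^i_{kj}$ and $X=X_{ik}$, take expectations, and sum over $k\in S$. This gives

$$\sum_{k\in S}\nu(k)\,d(j,k)\le\frac{\beta_{ij}}W+\frac2a.$$

Job $j$ is subject to this test, so $\rho_{ij}\ge h$. Hence $\beta_{ij}\le2^{1-h}C^*<2W/a$, and we may take $\epsilon=4/a$.

By (3), the numbers $\epsilon$ sum to at most $18/\kappa<1/16$. This contradicts Lemma 6. ∎

Each test can be evaluated in polynomial time. Theorem 4 and Lemmas 5 and 7 therefore give our main algorithmic result.

**Theorem 8.** Tail-LP is a deterministic polynomial-time algorithm. It returns a list policy of cost at most $6600\lceil\log_2(2\mu)\rceil\cdot OPT$.

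We have made no attempt to optimize the constant. The rounding works for any feasible solution of LP1. Thus, for every adaptive policy, there is a list policy that keeps the expected completion time of *every* job within a factor $O(\log\mu)$.

## 5 A Constant Ratio for Stochastic Coflows

We turn to the problem of Mao et al. [14]. A job now consists of *flows*. Flow $e$ belongs to job $j(e)$ and occupies two ports simultaneously, without preemption, for a time $X_e>0$ with mean $p_e$. These times are independent, and a port serves one flow at a time. If $\hat C_e$ is the completion time of flow $e$, the objective is

$$\sum_jw_j\max_{e:\,j(e)=j}\mathbb E\hat C_e.$$

Let $F_u$ be the set of flows at port $u$. LP2 minimizes $\sum_jw_jC_j$ subject to $C_j\ge r_j$ and, for all ports $u$ and all $e,f\in F_u$,

$$x^u_{fe}\ge0,\qquad x^u_{ee}=1,\qquad x^u_{ef}+x^u_{fe}=1\ \ (e\ne f),\qquad\sum_{f\in F_u}p_fx^u_{fe}\le C_{j(e)}.$$

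The argument for (1B) shows that LP2 is a relaxation, with $C_j$ representing the maximum in the objective.

**Algorithm Delay-LP.** Solve LP2, and declare flow $e$ *eligible* from time $8C_{j(e)}$ on. Whenever an eligible flow that has not started has both of its ports free, start it. Break ties by a fixed rule.

**Theorem 9.** Delay-LP is a 16-approximation. It uses only the means of the distributions.

*Proof.* Fix a port $u$ and a time $t$. Let $A=\{e\in F_u:C_{j(e)}\le t\}$, and let $p(A)$ be the sum of its means. Then

$$t\,p(A)\ge\sum_{e,f\in A}p_ep_fx^u_{fe}\ge p(A)^2/2,$$

so $p(A)\le2t$. Consequently, the flows at $u$ that are eligible by time $t$ have total mean at most $t/4$.

Let $S_e$ be the start time of flow $e$. Its expectation is finite, because $S_e\le8\max_jC_j+\sum_fX_f$. From the time $e$ becomes eligible until it starts, one of its ports is always busy. Hence

$$S_e\le8C_{j(e)}+\sum_{u\in e}\ \sum_{f\in F_u\setminus\{e\}}X_f\,\mathbf 1[S_f<S_e].$$

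By non-anticipativity, replacing each $X_f$ by $p_f$ leaves the expectation of the right side unchanged. All flows counted in an inner sum are eligible by time $S_e$, and so is $e$. After the replacement, each of the two inner sums is therefore at most $S_e/4-p_e$ in every realization.

We conclude that $\mathbb ES_e\le8C_{j(e)}+\mathbb ES_e/2-2p_e$. Rearranging gives $\mathbb E\hat C_e=\mathbb ES_e+p_e\le16C_{j(e)}$. ∎

If processing times are positive integers and start times must be integers, we round the eligibility times up. Since $C_j\ge1$, the same proof gives ratio 18.

## 6 A Reduction from Hypergraph Vertex Cover

The example in Section 1.1.1 has two kinds of jobs. We now use many kinds, and arrange that on each machine every job must precede one particular operation. These requirements form a cycle, so some job must be sacrificed. Choosing the jobs to sacrifice is a covering problem.

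### 6.1 The Construction

Let $(V,E)$ be a hypergraph with nonempty edges, no isolated vertices, and degrees at most $B$. Vertex $v$ has a weight $a_v\ge0$ and a *level* $\lambda(v)\in\{1,\dots,Q\}$. We assume that the vertices of each edge have distinct levels. Write $a(U)=\sum_{v\in U}a_v$, and let $\tau$ be the minimum weight of a set that meets every edge.

Put $K=5Q$, $D=BK^2$, and $H_l=K^{l+1}$. An operation of *type* $l$ takes time $1+H_l$ with probability $D^{-l}$, and time $1$ otherwise. All release dates are zero.

- **Machines.** There is a machine $(e,z)$ for each $e\in E$ and each $z\in\{1,\dots,D^Q\}$.
- **Jobs.** A vertex $v$ of level $l$ gives $D^{Q-l}$ jobs $(v,b)$, for $b=1,\dots,D^{Q-l}$. Each has level $l$ and weight $a_v/(D^{Q-l}H_l)$.
- **Operations.** Job $(v,b)$ of level $l$ uses machine $(e,z)$ exactly when $v\in e$ and $\lceil z/D^l\rceil=b$. It therefore has at most $BD^l$ operations.
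- **Types.** Write each edge in a cyclic order $v_1,\dots,v_s$. On machine $(e,z)$, the operation belonging to $v_{p+1}$ has type $\lambda(v_p)$, with indices modulo $s$.

Machine $(e,z)$ thus has exactly one operation of type $\lambda(v)$ for each $v\in e$.

Say that a job of level $l$ *fails* if it completes after time $H_l$. Let $\Phi$ be the sum of $a_v/D^{Q-\lambda(v)}$ over all failed jobs $(v,b)$. In every realization, $\Phi$ is at most the total weighted completion time and at most $a(V)$.

**Lemma 10.** Every policy has $\mathbb E\Phi\ge\tau/2$. Some list policy has cost at most $\tau+a(V)/Q$.

*Proof.* We begin with the list policy. Let $U$ be a cover of weight $\tau$. For each edge $e$, choose $v_p\in e\cap U$, and use the order $v_{p+1},\dots,v_s,v_1,\dots,v_p$ on all machines $(e,z)$.

Consider a job $(v,b)$ of level $l$. If $v\notin U$, then on each of its machines the operation of type $l$ comes directly after its own. We bound the contributions to its completion time as follows.

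- The unit parts of the operations on a machine total at most $Q\le H_l/K$.
- The random parts of types below $l$ total at most $\sum_{l'<l}H_{l'}\le2H_l/K$ on each machine.
- The random part of type $l$ adds at most $H_l$ if $v\in U$, and nothing otherwise.
- The random parts of types above $l$, summed over all machines of the job, have expectation at most
$$BD^l\sum_{l'>l}D^{-l'}H_{l'}\le BH_l\sum_{t\ge1}(K/D)^t\le2H_l/K.$$

The expected completion time is therefore at most $H_l(\mathbf 1[v\in U]+5/K)$. The weighted sum of these bounds is $\tau+a(V)/Q$.

Now take an arbitrary policy. For a job $j$ of level $l$, let $f_j$ be its probability of failure. Let $n_j$ be the number of machines on which the operation of $j$ is last. On each of these machines, the operation of type $l$ starts no later than that of $j$. Apply Lemma 2 with $t=H_l$, keeping only the terms for operations of type $l$. This gives

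$$\mathbb E\big[n_j\,\mathbf 1[j\text{ does not fail}]\big]\le D^lf_j.\tag{5}$$

For each $z$, let $U_z$ consist of the vertices $v$ whose job $(v,\lceil z/D^{\lambda(v)}\rceil)$ fails or is last on some machine $(e,z)$. Every machine has a last operation, so $U_z$ is a cover in every realization.

A job $j=(v,b)$ of level $l$ puts $v$ into $D^l$ of the sets $U_z$ if it fails, and into at most $n_j$ of them otherwise. By (5), the expected number is at most $2D^lf_j$. Therefore

$$D^Q\tau\le\sum_z\mathbb E\,a(U_z)\le\sum_{j=(v,b)}2a_vD^{\lambda(v)}f_j=2D^Q\,\mathbb E\Phi.\qquad∎$$

### 6.2 Hardness of Approximation

We use the following consequence of the PCP theorem and Raz's parallel repetition theorem [21], in the form used by Feige [4].

**Label Cover.** There is a constant $\gamma>0$ with the following property. For every $R\ge1$, a 3SAT formula of size $n$ can be transformed in time $n^{O(R)}$ into:

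- a bipartite graph on sides $V_1$ and $V_2$, regular of degrees $3^R$ and $5^R$ respectively;
- label sets $\Sigma_1$ and $\Sigma_2$ of sizes $7^R$ and $2^R$;
- a map $\pi_{uv}:\Sigma_1\to\Sigma_2$ for every edge $uv$.

A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u$ to the label of $v$. If the formula is satisfiable, some labeling satisfies every edge. Otherwise, no labeling satisfies more than a $2^{-\gamma R}$ fraction of the edges.

**Theorem 11.** There is a constant $c>0$ such that the following hold, even with two-point distributions and no release dates.

1. For every sufficiently large constant $\mu$, it is NP-hard to approximate $OPT$ within $(\log\mu)^c$ on instances with at most $\mu$ operations per job.
2. No polynomial-time algorithm approximates $OPT$ within $(\log m)^c$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\operatorname{polylog}n})$.

No policy that can be computed and executed in polynomial time attains these ratios, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ in the first case or $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\operatorname{polylog}n})$ in the second.

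*Proof.* We pass from Label Cover to a hypergraph by a standard version of the Lund–Yannakakis reduction [13]. The vertices are the pairs $(u,\sigma)\in V_1\times\Sigma_1$, of weight $1/|V_1|$, and the pairs $(v,\sigma')\in V_2\times\Sigma_2$, of weight $1/|V_2|$. For each edge $uv$ and each $Y\subseteq\Sigma_2$, we create the hyperedge

$$\{(u,\sigma):\pi_{uv}(\sigma)\in Y\}\ \cup\ \{(v,\sigma'):\sigma'\notin Y\}.$$

Give each label on each side its own level. The vertices of a hyperedge then have distinct levels, and $Q=a(V)=7^R+2^R$. We may take $B=5^R2^{2^R}$.

A labeling that satisfies every edge is a cover of weight 2. So for a satisfiable formula, Lemma 10 gives $OPT\le3$.

Conversely, a cover of weight $\tau$ assigns a set of labels to each vertex of the graph. For an edge $uv$, take $Y$ to be the set assigned to $v$. The corresponding hyperedge is covered, so the sets of $u$ and $v$ contain a satisfying pair of labels.

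By Markov's inequality and regularity, at least half of the edges have at most $4\tau$ labels at each end. Choosing labels at random from the sets therefore satisfies an expected fraction of at least $1/(32\tau^2)$ of the edges. So for an unsatisfiable formula, $\tau\ge2^{\gamma R/2}/\sqrt{32}$, and every policy has $\mathbb E\Phi\ge2^{\gamma R/2}/12$. The gap between the two cases is at least $2^{\gamma R/2}/36$.

Each job has at most $D^{Q+1}$ operations, and $\log D^{Q+1}=O(14^R)$. Put $c=\gamma/8$.

For the first statement, choose the largest $R$ with $D^{Q+1}\le\mu$. The reduction takes polynomial time, and $\log\mu=O(14^R)$. Since $14<2^4$, the gap exceeds $2(\log\mu)^c$ when $\mu$ is large.

For the second statement, choose $R=\lceil\log_2\log_2n\rceil$. The instance has size $2^{O(14^R)}=2^{\operatorname{polylog}n}$, and $\log m=O(14^R)$. The gap exceeds $2(\log m)^c$ when $n$ is large.

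Finally, an efficient policy with either ratio would separate the two values of $\mathbb E\Phi$ by a factor of 2. Since $0\le\Phi\le Q$, a number of simulations polynomial in $Q$ would distinguish the two cases with bounded error. ∎

A machine can be modeled as a private pair of ports. Theorem 11 therefore also applies to coflows when the objective is expected job completion time. Comparing it with Theorem 9 shows that the order of the maximum and the expectation decides whether a constant ratio is possible.

## 7 Closing Remarks

Tail-LP never reacts to what it observes. We show that its ratio is nearly the best possible for such a policy.

**Theorem 12.** There are instances with $\mu=m$ on which every list policy costs $\Omega(\log m/\log\log m)\cdot OPT$.

*Proof.* Let $h\ge2$ be an integer and let $m=2h^{2h}$. A wide job of weight 1 has an operation of length 1 on every machine. Each machine also has $2h$ single-operation narrow jobs of weight $1/(2m)$. A narrow job is *long* with probability $h^{-2}$. It takes time $1+h^{-2}$ if it is long, and $h^{-2}$ otherwise.

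Consider the adaptive policy in which each machine runs narrow jobs until one proves long or none remain, then runs the wide operation, and then the rest. The wide job ends by time 3. A narrow job is delayed by the wide operation with probability at most $2/h$, and the expected narrow work on its machine is $4/h$. The narrow jobs have total weight $h$, so $OPT\le3+h\cdot6/h=9$.

Now fix any lists. Suppose that on at least half of the machines, fewer than $h$ narrow jobs precede the wide operation. Then the narrow jobs behind it cost at least $h/4$.

Otherwise, at least $h^{2h}$ lists begin with $h$ narrow jobs. With probability at least $1-1/e$, all $h$ are long in one of these lists. The wide job then ends after time $h$. In both cases the cost is at least $h/4$, and $h=\Theta(\log m/\log\log m)$. ∎

Three questions remain open. First, we have not determined the exponent in the threshold $(\log\mu)^{\Theta(1)}$. By Theorem 12, an algorithm with exponent below 1 would have to go beyond fixed lists. Second, our bounds on the adaptivity gap differ by a factor $\log\log\mu$. Third, we do not know whether coflows admit a polylogarithmic ratio for expected job completion time. Tail-LP does not extend directly, because the lists chosen at different ports may be incompatible.
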